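\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\id}{\mathrm{id}}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}

\title{A short construction of an $\omega$-categorical\\ limit of $D$-relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Almazaydeh and Macpherson that some oligomorphic primitive Jordan group preserves a limit of $D$-relations, but no Steiner system and none of the basic linear or treelike relations. We amalgamate finite nested trees whose layers carry rational labels, and then forget the labels. Jordan sets are obtained by cutting an automorphism down to an invariant subset.
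\end{abstract}

\section{Introduction}

Let $G$ be a transitive permutation group on $X$. A subset $Z$ with at least two points is a \emph{Jordan set} if the elements of $G$ supported in $Z$ act transitively on it, and $G$ is a \emph{Jordan group} if it has a Jordan set which is not accounted for by multiple transitivity. Familiar infinite examples are $\Aut(\Q,<)$, projective and affine groups, and automorphism groups of the treelike structures of \cite{AN}. Adeleke and Macpherson \cite{AdM} proved the following structure theorem.

\begin{thm}\label{class}
An infinite primitive Jordan group which is not highly transitive preserves one of the following.
\begin{enumerate}[(i)]
\item A Steiner system.
\item A linear order, circular order, linear betweenness relation or separation relation.
\item A semilinear order, general betweenness relation, $C$-relation or $D$-relation.
\item A limit of Steiner systems, of betweenness relations, or of $D$-relations.
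\end{enumerate}
\end{thm}

Examples for the last case are harder to find. Adeleke \cite{Ad} built groups preserving limits of betweenness relations and of $D$-relations as direct limits of permutation groups. Bhattacharjee and Macpherson \cite{BM} obtained an $\omega$-categorical limit of betweenness relations by amalgamation, and Bradley-Williams and Truss \cite{BT} extended their method to a large family of examples which are not $\omega$-categorical. For $D$-relations, Almazaydeh and Macpherson \cite{AM} proved the theorem below. Their structure is studied further in \cite{ABM}, where it is shown to be homogenizable.

\begin{thm}\label{main}
There is an $\omega$-categorical structure $M$, with one ternary relation $L$ and one quaternary relation $S$, such that $G=\Aut(M)$ is a primitive Jordan group which preserves a limit of $D$-relations and preserves no structure of types (i)--(iii) of Theorem~\ref{class}. Moreover $G$ is $2$-primitive and $3$-homogeneous, but neither $3$-transitive nor $4$-homogeneous.
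\end{thm}

Our purpose is to give a simpler proof. The argument of \cite{AM} amalgamates a class which is not closed under substructure, and obtains $\omega$-categoricity by bounding the size of certain closures. It then reconstructs a semilinear order of $D$-sets inside the limit, and finds a Jordan set by embedding an infinite iterated wreath product in $G$. None of these steps is needed here.

Instead, we attach a rational \emph{level} to each instance of $L$ and $S$, and we do not require every node of a tree to have a special branch. This gives a class which is closed under substructure and is easy to amalgamate. Every order automorphism of $\Q$ lifts to its Fra\"iss\'e limit, so forgetting the levels leaves an $\omega$-categorical structure. The main benefit is Proposition~\ref{jordan}: for suitable sets $U$, a \emph{level-preserving} automorphism can be replaced by the identity outside $U$. This supplies both the Jordan sets and the $2$-primitivity required of a limit of $D$-relations. Finally, the chain of sets in the definition of such a limit can be written down directly from one triple of points.

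Several ingredients are borrowed. Nested trees with special branches, the relations $L$ and $S$, and the use of branches as Jordan sets come from \cite{AM}, which follows the strategy of \cite{BM}. Our exclusion of separation relations and Steiner systems also adapts arguments from these papers. Labelling the layers by a chain is an idea of Bradley-Williams and Truss \cite{BT}, who keep the labels in their final structure, and relations comparing the positions of layers are used in \cite{ABM}. Amalgamation of leaf sets of trees goes back to Cameron \cite{Cam}, and the cutting argument is in the spirit of Tits' independence property \cite{Tits}. Beyond elementary facts about finite trees, the proof quotes only the theorems of Fra\"iss\'e and Ryll-Nardzewski.

Section~\ref{defs} contains definitions. We build $M$ in Section~\ref{trees}, identify a chain of $D$-sets in Section~\ref{analysis}, and prove Theorem~\ref{main} in Section~\ref{proof}.

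\section{Definitions}\label{defs}

Groups act on the right, and $G_{(Y)}$ is the pointwise stabiliser of $Y$. A Jordan set is \emph{proper} unless its complement has finite size $k$ and the group is $(k+1)$-transitive. A \emph{Jordan group} is a transitive group with a proper Jordan set. Thus, in a group which is not $3$-transitive, every Jordan set omitting at least two points is proper. A group is \emph{$2$-primitive} if it is $2$-transitive with primitive point stabilisers, and \emph{$k$-homogeneous} if it is transitive on $k$-subsets.

We use the axioms of \cite{AN}, in which free variables are universally quantified. A general betweenness relation satisfies, among other things,
\begin{enumerate}[(B1)]
\item $B(x;y,z)\to B(x;z,y)$;
\item $B(x;y,z)\wedge B(y;x,z)\leftrightarrow x=y$;
\item $B(x;y,z)\to B(x;y,w)\vee B(x;w,z)$.
\end{enumerate}
A \emph{$C$-relation} is a ternary relation satisfying
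\begin{enumerate}[(C1)]
\item $C(x;y,z)\to C(x;z,y)$;
\item $C(x;y,z)\to\neg C(y;x,z)$;
\item $C(x;y,z)\to C(x;w,z)\vee C(w;y,z)$;
\item $x\ne y\to C(x;y,y)$.
\end{enumerate}
It is \emph{proper} if for all $y,z$ there is $x$ with $C(x;y,z)$, and for all $x\neq y$ there is $z\ne y$ with $C(x;y,z)$. A \emph{$D$-relation} is a quaternary relation satisfying
\begin{enumerate}[(D1)]
\item $D(x,y;z,w)\to D(y,x;z,w)\wedge D(x,y;w,z)\wedge D(z,w;x,y)$;
\item $D(x,y;z,w)\to\neg D(x,z;y,w)$;
\item $D(x,y;z,w)\to D(a,y;z,w)\vee D(x,y;z,a)$;
\item $x\ne z\wedge y\ne z\to D(x,y;z,z)$.
\end{enumerate}
It is \emph{proper} if for all distinct $x,y,z$ there is $w\ne z$ with $D(x,y;z,w)$.

The structures in Theorem~\ref{class} are understood to be non-degenerate. All we use is that a semilinear order has two distinct comparable points, and that a betweenness, $C$- or $D$-relation holds of some tuple of distinct points. In a \emph{Steiner $n$-system} ($n\ge2$), any $n$ points lie in a unique block, blocks have more than $n$ points, and there is more than one block.

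A \emph{tree on} a finite set $A$, where $|A|\ge 2$, is a finite tree with leaf set $A$ and no vertex of degree $2$. Its other vertices are \emph{nodes}. The \emph{branches} at a node $r$ are the subsets of $A$ cut out by the components left on deleting $r$. Three distinct leaves lie in distinct branches at exactly one node. The relation `the path from $a$ to $b$ misses the path from $c$ to $d$' is a $D$-relation on $A$, and it determines the tree (see \cite{Cam}). For distinct $a,b,c,d$ it says that some branch contains $a,b$ and omits $c,d$. Likewise, the leaves of a rooted tree carry a $C$-relation, where $C(w;u,v)$ says that some vertex has $u,v$ but not $w$ among its descendants.

\begin{mydef}[{\cite[Definition 2.1.9]{AdM}}]\label{limit}
An infinite Jordan group $(G,X)$ \emph{preserves a limit of $D$-relations} if there are subsets $Y_i$ of $X$, indexed by a linear order $J$ without least element, such that both $Y_i$ and $H_i:=G_{(X\setminus Y_i)}$ strictly decrease as $i$ increases, and:
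\begin{enumerate}[(i)]
\item $H_i$ is transitive on $Y_i$, with a unique non-trivial maximal congruence $\sigma_i$;
\item $H_i$ induces on $Y_i/\sigma_i$ a Jordan group which is $2$-transitive, is not $3$-transitive, and preserves a $D$-relation;
\item the $Y_i$ cover $X$;
\item $\bigcup_{i} H_i$ is a Jordan group on $X$ which is $2$-primitive and not $3$-transitive;
\item $\sigma_i|_{Y_j}\subseteq\sigma_j$ whenever $i<j$;
\item the intersection of the $\sigma_i$ is equality;
\item for each $g\in G$ there is $i_0\in J$ such that for each $i<i_0$ there is $j\in J$ with $Y_i^g=Y_j$ and $g^{-1}H_ig=H_j$;
\item for each $x\in X$, the group $G_x$ preserves a $C$-relation on $X\setminus\{x\}$.
\end{enumerate}
\end{mydef}

We recall two standard results, for which see \cite[Chapter 6]{Hod}. By the Ryll-Nardzewski Theorem, a countably infinite structure is $\omega$-categorical if and only if its automorphism group is \emph{oligomorphic}, that is, has finitely many orbits on $n$-tuples for each $n$. The other result is Fra\"iss\'e's Theorem.

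\begin{thm}\label{fraisse}
Let $\K$ be a class of finite structures in a countable relational language, closed under isomorphism and substructure, with countably many isomorphism types and arbitrarily large members. Suppose that $\K$ has the amalgamation property, also over the empty set. Then there is a countably infinite structure, unique up to isomorphism, whose finite substructures are up to isomorphism the members of $\K$, and which is homogeneous: isomorphisms between finite substructures extend to automorphisms. Every extension in $\K$ of a finite substructure $A$ is realised in it over $A$.
\end{thm}

As usual, by adding points one at a time, it suffices to amalgamate pairs of one-point extensions.

\section{Trees with levels}\label{trees}

Let $\LL$ have a ternary symbol $L_q$ and a quaternary symbol $S_q$ for each $q\in\Q$. We call $q$ the \emph{level} of these symbols. They will hold only of tuples of distinct points. In an $\LL$-structure $A$ we put
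\[L=\bigcup_q L_q,\qquad S=\bigcup_q S_q.\]
The level $q$ \emph{occurs} in $A$ if $L_q$ or $S_q$ is non-empty, and $\lambda(A)$ is the least level which occurs. Subsets are regarded as substructures, and `isomorphism' always refers to $\LL$.

\begin{mydef}\label{pres}
A \emph{presentation at level $q$} of a finite $\LL$-structure $A$ consists of a tree $T$ on $A$ and, at each node $r$, the following data: at most one branch designated as \emph{special}, the others being \emph{ordinary}, and an $\LL$-structure $A_r$ on the set of ordinary branches. We require that:
\begin{enumerate}[(P1)]
\item no level below $q$ occurs in $A$, and only levels above $q$ occur in the $A_r$;
\item for distinct points, $S_q(a,b;c,d)$ holds if and only if some branch contains $a,b$ and omits $c,d$;
\item $L_q(a;b,c)$ holds if and only if $a,b,c$ lie in distinct branches at some node, that of $a$ being special;
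\item a relation of level above $q$ holds of a tuple if and only if its entries lie in distinct ordinary branches at some node $r$, and it holds of these branches in $A_r$.
\end{enumerate}
Let $\K$ be the smallest class which contains the relation-free structures of size at most $2$, and contains every structure having a presentation with all $A_r$ in $\K$. From now on, presentations are required to have all $A_r$ in $\K$.
\end{mydef}

Any such data, with only levels above $q$ in the $A_r$, present exactly one structure. We record two immediate consequences of the definition.
\begin{enumerate}[(R1)]
\item Any set of representatives of the ordinary branches at $r$ is a copy of $A_r$. Hence the presentation at level $q$ is determined by $A$, since $S_q$ determines $T$ and $L_q$ determines the special branches. Also, if $q=\lambda(A)$ then fewer levels occur in $A_r$ than in $A$. This is the basis of most of our inductions.
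\item If exactly one entry of a triple or quadruple lies outside a branch $V$, then that entry may be replaced by any point outside $V$ without changing which relations hold.
\end{enumerate}

\begin{lem}\label{basic}
Let $A\in\K$.
\begin{enumerate}[(i)]
\item Every substructure of $A$ lies in $\K$.
\item If $|A|\ge3$ then $\lambda(A)$ exists, and $A$ has a presentation at each level $q\le\lambda(A)$.
\item If $|A|=3$ then $A$ satisfies $L_q$ for exactly one $q$ and one choice of first entry, the order of the other two being immaterial.
\item If $|A|=4$ then $A$ satisfies $S_q$ for at most one $q$ and one partition into pairs, and in that case $q=\lambda(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (i) and (ii) by induction on the construction of $A$.

(i) A presentation of $A$ \emph{restricts} to any subset $B$ with $|B|\ge2$, as follows. Take the subtree spanned by $B$ and suppress vertices of degree $2$. A surviving node $r$ keeps its special branch if this meets $B$, and $B_r$ is the substructure of $A_r$ on the ordinary branches meeting $B$.

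(ii) Suppose that $A$ was constructed by a presentation at level $p$. If $p$ occurs in $A$ then $p=\lambda(A)$. If not, then $T$ is a star with no special branch, so $A\cong A_r$ and induction applies. Thus $A$ has a presentation at level $\lambda(A)$. For $q<\lambda(A)$, use a star with no special branch and a copy of $A$ at its node.

(iii), (iv) Present $A$ at level $\lambda(A)$. Either $T$ is a star with a special leaf, or $|A|=4$ and $T$ has two nodes. No node has $|A|$ ordinary branches, so the assertions follow from (P2)--(P4).
\end{proof}

\subsection{One-point extensions}\label{ext}

\begin{mydef}
Let $F\cup\{w\}\in\K$, where $|F|\ge3$ and $w\notin F$. We call $w$ an \emph{apex} over $F$ if $L(w;a,b)$ holds for all distinct $a,b\in F$, and no instance of $S$ in $F\cup\{w\}$ involves $w$.
\end{mydef}

Note that this definition mentions only $L$ and $S$.

\begin{lem}\label{apex}
The point $w$ is an apex over $F$ if and only if the presentation of $F\cup\{w\}$ at level $q=\lambda(F\cup\{w\})$ is a star with $\{w\}$ special. In this case $q<\lambda(F)$.
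\end{lem}

\begin{proof}
Let $w$ be an apex. An edge joining two nodes would have at least two leaves on each side, giving an instance of $S$ which involves $w$. So the tree is a star, and some leaf is special since $q$ occurs. A special leaf $a\in F$ would give $L(a;w,b)$ for $b\in F\setminus\{a\}$, contrary to Lemma~\ref{basic}(iii). The converse and the last assertion follow from (P1)--(P4).
\end{proof}

We call this $q$ the \emph{level} of the apex. Any $F\in\K$ with $|F|\ge3$ can be extended in $\K$ by an apex of any level $q<\lambda(F)$.

We need one other kind of extension. Let $v\in F$ and $q\le\lambda(F)$. Present $F$ at level $q$, subdivide the edge at $v$, and attach a leaf $v'$ to the new node. We call $v'$ a \emph{twin} of $v$ over $F$ of level $q$. Then:
\begin{itemize}
\item $S_q(v,v';a,b)$ holds for all distinct $a,b\in F\setminus\{v\}$;
\item the map which sends $v$ to $v'$ and fixes $F\setminus\{v\}$ pointwise is an isomorphism, by (R2);
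\item the structure on $(a,v,v')$ is the same for all $a\in F\setminus\{v\}$. By choosing the data at the new node, we can make it any prescribed $3$-point structure in $\K$ of level at least $q$.
\end{itemize}

\subsection{Amalgamation}

\begin{lem}\label{amalg}
Let $B_1=A\cup\{e_1\}$ and $B_2=A\cup\{e_2\}$ be one-point extensions in $\K$ of $A$, with $e_1\ne e_2$, which are not isomorphic over $A$. Then some $B\in\K$ on $A\cup\{e_1,e_2\}$ extends both, and involves only levels occurring in $B_1$ or $B_2$.
\end{lem}

\begin{proof}
The hypothesis forces $|A|\ge2$. We use induction on the number of levels occurring in $B_1$ or $B_2$. Let $q$ be the least of them, and present both structures at level $q$. By (R1), the two presentations restrict to the same presentation of $A$, with tree $T$ say. Each $e_i$ is attached either to a node of $T$ or to a new node subdividing an edge of $T$.

Suppose first that $e_1,e_2$ are not attached to the same node of $T$. Make both attachments, using two different new nodes if the same edge is subdivided twice. The node adjacent to $e_i$ takes its data from $B_i$, and all other nodes take theirs from $A$.

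Now suppose that both are attached to the node $r$ of $T$. Attach both to $r$, keeping the data of $A$ at the other nodes. The branches $\{e_1\}$ and $\{e_2\}$ are not both special, as otherwise $B_1\cong B_2$ over $A$. If one of them is special, say $\{e_1\}$, then $r$ has no special branch in $A$ or in $B_2$. We then make $\{e_1\}$ special and put $B_r=(B_2)_r$. If neither is special, then $(B_1)_r$ and $(B_2)_r$ are one-point extensions of $A_r$ which are not isomorphic over it. We keep the special branch of $A$ at $r$, if any, and obtain $B_r$ by induction.

In each case the resulting presentation restricts to those of $B_1$ and $B_2$.
\end{proof}

Extensions which are isomorphic over $A$ are amalgamated by identifying them. Each member of $\K$ involves only finitely many levels, so $\K$ has countably many isomorphism types, and Theorem~\ref{fraisse} applies. Let $M^*$ be the Fra\"iss\'e limit, and let $M$ be the structure on the same set with just the relations $L$ and $S$. Put
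\[\Gamma=\Aut(M^*)\ \le\ G=\Aut(M).\]
The apexes and twins of Section~\ref{ext} exist in $M^*$ over every finite set with at least three points.

\subsection{Oligomorphicity}

\begin{lem}\label{olig}
If a bijection between finite subsets of $M$ becomes an isomorphism after an order-preserving change of levels, then it extends to an element of $G$. Hence $G$ is oligomorphic and $M$ is $\omega$-categorical.
\end{lem}

\begin{proof}
Extend the change of levels to $\alpha\in\Aut(\Q,<)$. Relabelling by $\alpha$ maps $\K$ onto itself, so turns $M^*$ into another Fra\"iss\'e limit of $\K$, with the same $L$ and $S$. By uniqueness of the limit, some $g\in G$ carries $L_q$ to $L_{q^\alpha}$ and $S_q$ to $S_{q^\alpha}$ for all $q$. Composing $g$ with an element of $\Gamma$ gives the required extension.

By Lemma~\ref{basic}, at most $\binom n3+\binom n4$ levels occur in an $n$-point member of $\K$. So there are only finitely many such structures up to isomorphism and order-preserving change of levels.
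\end{proof}

\section{Analysing the Fra\"iss\'e limit}\label{analysis}

\subsection{Automorphisms of $M$}

\begin{lem}\label{aut}
\begin{enumerate}[(i)]
\item $G$ is $2$-transitive, and is transitive on the triples in $L$. It is $3$-homogeneous, but neither $3$-transitive nor $4$-homogeneous.
\item $G$ is transitive on the quadruples $(w,x,y,z)$ such that $L(x;y,z)$ holds and $w$ is an apex over $\{x,y,z\}$.
\item If $F\subset M$ is finite and $v\notin F$, then $G_{(F)}$ moves $v$.
\item Some element of $G$ induces a transposition on a set of five points.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow from Lemmas~\ref{basic}, \ref{apex} and \ref{olig}, together with the fact that $S$ holds on some $4$-sets and not on others. For (iii), enlarge $F$ if necessary and map $v$ to a twin over $F\cup\{v\}$. For (iv), take a $4$-set $F$ and a twin $v'$ of $v\in F$ with $L(a;v,v')$ for $a\in F\setminus\{v\}$. Then $(v\,v')$ is an automorphism of $F\cup\{v'\}$.
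\end{proof}

\subsection{A chain of $D$-sets}

Fix a $3$-set $\Delta\subset M$ with $\lambda(\Delta)=0$, and let $J=\{q\in\Q:q\le0\}$. For $q\in J$ put
\[Y_q=\{u\in M: u\text{ is not an apex over $\Delta$ of level less than }q\},\qquad H_q=G_{(M\setminus Y_q)}.\]
For $u,v\in Y_q$ define
\[u\,\sigma_q\,v\iff u=v,\ \text{ or }\ S_p(u,v;a,b)\text{ for some $p<q$ and }a,b\in\Delta.\]
A set is \emph{$q$-independent} if it lies in $Y_q$ and no two of its points are $\sigma_q$-related. For each rational $p<0$, fix an apex $x_p$ of level $p$ over $\Delta$. Thus $x_p\in Y_q$ if and only if $q\le p$.

\begin{lem}\label{collapse}
Let $q\in J$.
\begin{enumerate}[(i)]
\item $\sigma_q$ is an equivalence relation, and $\Delta$ is $q$-independent. The $\LL$-relations which hold of a tuple of pairwise inequivalent points of $Y_q$ depend only on their classes.
\item If $u,v\in Y_q$ are distinct and equivalent, and $c,d\in Y_q$ are distinct and outside their class, then $S_p(u,v;c,d)$ holds for some $p<q$.
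\item If $F$ is finite and $q$-independent, with $|F|\ge3$, then $\lambda(F)\ge q$, and every point outside $Y_q$ is an apex over $F$ of level less than $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Each assertion concerns finitely many points, and the definitions refer only to the points in question and to $\Delta$. So we may work in a structure $A\in\K$ containing $\Delta$, and use induction on the number of levels in $A$. If $\lambda(A)\ge q$, then $Y_q=A$ and $\sigma_q$ is equality, and the lemma holds.

Otherwise, present $A$ at level $p=\lambda(A)<q$. Let $r$ be the node at which the points of $\Delta$ lie in distinct branches, and write $\bar u$ for the branch at $r$ containing $u$. Since $p<0$, the three branches meeting $\Delta$ are ordinary, and form a copy $\bar\Delta$ of $\Delta$ in $A_r$. Use $\bar\Delta$ to define $\bar Y_q$ and $\bar\sigma_q$ in $A_r$. We claim that
\begin{equation}\label{descend}
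u\in Y_q\iff\bar u\in\bar Y_q,\qquad\text{and, for }u,v\in Y_q,\quad u\,\sigma_q\,v\iff\bar u\,\bar\sigma_q\,\bar v.
\end{equation}

If $\bar u$ is special, then $u$ is an apex over $\Delta$ of level $p$, and $\bar u\notin A_r$. If $\bar u\in\bar\Delta$, then $u\in\Delta$ or $S_p$ holds on $\Delta\cup\{u\}$, so $u$ is not an apex. In the remaining case $\Delta\cup\{u\}$ is a copy of $\bar\Delta\cup\{\bar u\}$. This proves the first equivalence.

For the second, let $u\ne v$. If $\bar u=\bar v$, then $S_p(u,v;a,b)$ holds for two points $a,b\in\Delta$ outside this branch. If $\bar u\ne\bar v$, then for distinct $a,b\in\Delta$ the relations $S(u,v;a,b)$ and $S(\bar u,\bar v;\bar a,\bar b)$ are equivalent, with the same level. Indeed, both fail if $\{\bar u,\bar v\}$ meets $\{\bar a,\bar b\}$, and otherwise (R1) applies. This proves (\ref{descend}).

In particular, inequivalent points lie in distinct ordinary branches at $r$, so (i) follows by induction. In (ii), if $\bar u=\bar v$ or $\bar c=\bar d$ then $S_p(u,v;c,d)$ holds, and otherwise induction applies. In (iii), $F$ is a copy of a $q$-independent subset $\bar F$ of $A_r$, so $\lambda(F)\geq q$. A point $w\notin Y_q$ either lies in the special branch, and is then an apex over $F$ of level $p$, or has $\bar w\in A_r\setminus\bar Y_q$. In the latter case $F\cup\{w\}$ is a copy of $\bar F\cup\{\bar w\}$, and again induction applies.
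\end{proof}

\begin{cor}\label{indep}
Let $F$ be finite and $q$-independent, with $|F|\ge3$.
\begin{enumerate}[(i)]
\item Every finite $F'\supseteq F$ with $\lambda(F')\ge q$ is $q$-independent.
\item We have $\lambda(F)=q$ if and only if no point of $Y_q$ is an apex over $F$. In this case $M\setminus Y_q$ is exactly the set of apexes over $F$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Add points one at a time. Each new point lies in $Y_q$ by Lemma~\ref{collapse}(iii), and is inequivalent to the earlier ones by Lemma~\ref{collapse}(ii).

(ii) If $\lambda(F)>q$, then an apex of level $q$ over $F$ lies in $Y_q$, by (i). Suppose that $\lambda(F)=q$ and $w\in Y_q\setminus F$. If $w$ is equivalent to a point of $F$, then it is involved in an instance of $S$ in $F\cup\{w\}$. If not, then $F\cup\{w\}$ is $q$-independent, so $\lambda(F\cup\{w\})=\lambda(F)$. In neither case is $w$ an apex. The last assertion now follows from Lemma~\ref{collapse}(iii).
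\end{proof}

Write $[u]$ for the $\sigma_q$-class of $u$. Define $D_q$ on $Y_q/\sigma_q$ as follows. On four distinct classes, $D_q([a],[b];[c],[d])$ means $S_q(a,b;c,d)$. If the classes are not all distinct, it means that $\{[a],[b]\}\cap\{[c],[d]\}=\emptyset$.

\begin{lem}\label{Dset}
The relation $D_q$ is a proper $D$-relation, and $H_q$ preserves $\sigma_q$ and $D_q$.
\end{lem}

\begin{proof}
By Lemma~\ref{collapse}, $D_q$ is well defined. On any finite set of at least three classes, it is the $D$-relation of the tree presenting a set of representatives at level $q$. So (D1)--(D4) hold. If $\{u,v,y\}$ is a $q$-independent $3$-set and $z$ is a twin of $y$ over it of level $q$, then $S_q(u,v;y,z)$ holds and $\{u,v,y,z\}$ is $q$-independent by Corollary~\ref{indep}(i). So $D_q$ is proper.

Since $H_q$ fixes $x_p$ for all $p<q$, the invariance of $\sigma_q$ follows once we show that, for distinct $u,v\in Y_q$,
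\begin{equation}\label{sigma}
u\,\sigma_q\,v\iff S(u,v;x_p,x_{p'})\text{ for some }p<p'<q.
\end{equation}
Observe first that if $p\le p'<q$, then $x_{p'}$ is not $\sigma_p$-equivalent to any point of $Y_q$. Indeed, $\Delta\cup\{x_{p'}\}$ is $p$-independent by Corollary~\ref{indep}(i). So by Lemma~\ref{collapse}(i), every point $\sigma_p$-equivalent to $x_{p'}$ is an apex of level $p'$ over $\Delta$.

If $u\,\sigma_q\,v$, then $u\,\sigma_p\,v$ for some $p<q$. For any $p'$ with $p<p'<q$, the observation and Lemma~\ref{collapse}(ii), applied to $\sigma_p$, give $S(u,v;x_p,x_{p'})$. Conversely, suppose that $u,v$ are $\sigma_q$-inequivalent and $p<p'<q$. Then $\{u,v,x_{p'}\}$ is $p'$-independent, so $x_p$ is an apex over it by Lemma~\ref{collapse}(iii), and $S(u,v;x_p,x_{p'})$ fails. This proves (\ref{sigma}).

Finally, let $\{a,b,c,d\}$ be a $q$-independent $4$-set. By Lemma~\ref{basic}(iv) and Corollary~\ref{indep}(ii), $S_q(a,b;c,d)$ holds if and only if $S(a,b;c,d)$ holds and no point of $Y_q$ is an apex over $\{a,b,c,d\}$. This condition is $H_q$-invariant.
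\end{proof}

\section{Proof of the main theorem}\label{proof}

\subsection{Jordan sets and invariant relations}

For distinct points $x,y,z$, put
\[U(x\mid y,z)=\{x\}\cup\{u:S(x,u;y,z)\}.\]
The next lemma says that the structure induced on a subset of such a set together with $y,z$ determines how that subset is related to the whole complement.

\begin{lem}\label{cut}
Let $x,y,z$ be distinct points of $A\in\K$, and let $U=U(x\mid y,z)$, computed in $A$.
\begin{enumerate}[(i)]
\item If $x'\in U$, then $U(x'\mid y,z)=U$, and $(x,y,z)\mapsto(x',y,z)$ is an isomorphism.
\item If $f$ is a bijection between subsets of $U$ and $f\cup\id_{\{y,z\}}$ is an isomorphism, then so is $f^+=f\cup\id_{A\setminus U}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of levels. Present $A$ at level $q=\lambda(A)$, let $r$ be the node at which $x,y,z$ lie in distinct branches, and write $\bar u$ for the branch at $r$ containing $u$. By (P2) and Lemma~\ref{basic}(iv), $U$ contains $\bar x$ and is disjoint from $\bar y$ and $\bar z$. A point $u$ in a fourth branch lies in $U$ if and only if all four branches are ordinary and $S(\bar x,\bar u;\bar y,\bar z)$ holds in $A_r$. So there are two possibilities:
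\begin{enumerate}[(a)]
\item one of $\bar x,\bar y,\bar z$ is special, and $U=\bar x$;
\item all three are ordinary, and $U$ is the union of the branches in $U(\bar x\mid\bar y,\bar z)\subseteq A_r$.
\end{enumerate}
Part (i) is immediate in case (a), and follows by induction in case (b).

For (ii), note that distinct $u,v\in U$ satisfy $\bar u=\bar v$ if and only if $S_q(u,v;y,z)$. Hence $f^+$ induces an injective partial map $\bar f$ on the branches at $r$. In case (a), $\bar f$ is the identity on its domain. In case (b), it fixes the special branch if there is one, and by (R1) and induction it is an isomorphism between substructures of $A_r$ on the ordinary branches.

Take a triple or quadruple of distinct points in the domain of $f^+$. We show that it satisfies the same relations as its image. If its entries lie in distinct branches at $r$, this follows from the properties of $\bar f$. If it is a quadruple with exactly two entries in some branch at $r$, then it and its image satisfy $S_q$ with the same pairing, and Lemma~\ref{basic}(iv) applies.

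Otherwise, some branch $V$ at $r$ contains all entries but at most one. If $V\cap U=\emptyset$, then $f^+$ fixes the entries in $V$ and keeps any remaining entry outside $V$, so (R2) applies. If $V\subseteq U$, then by (R2) we may replace any remaining entry by $y$, both in the tuple and in its image. The hypothesis on $f$ now applies.
\end{proof}

\begin{prop}\label{jordan}
\begin{enumerate}[(i)]
\item For each set $U=U(x\mid y,z)$ in $M$, the group $\Gamma_{(M\setminus U)}$ is transitive on $U$.
\item Every isomorphism between finite substructures of $M^*$ extends to an element of $\Gamma_{(M\setminus U)}$ for some such $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $g\in\Gamma$ fixes $y$ and $z$, and that $x^g\in U$. By Lemma~\ref{cut}(i), $U^g=U(x^g\mid y,z)=U$. Let $g_U$ agree with $g$ on $U$ and with the identity elsewhere. Applying Lemma~\ref{cut}(ii) to finite substructures, we see that $g_U\in\Gamma$.

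(i) By Lemma~\ref{cut}(i) and homogeneity, we can choose $g$ as above with $x^g$ any given point of $U$. Now take $g_U$.

(ii) Let $f$ be the isomorphism, which we may suppose non-empty, and let $F$ be a finite set of size at least $3$ containing its domain and range. Choose an apex $y$ over $F$, of level $q$ say, and a twin $z$ of $y$ over $F\cup\{y\}$, of level $q$, with $L_q(a;y,z)$ for $a\in F$. Up to symmetry, the relations in $F\cup\{y,z\}$ which involve $y$ or $z$ are exactly
\[L_q(y;a,b),\quad L_q(z;a,b),\quad L_q(a;y,z),\quad S_q(a,b;y,z)\qquad(a,b\in F,\ a\ne b).\]
So $f\cup\id_{\{y,z\}}$ is an isomorphism, and extends to some $g\in\Gamma$. For $x$ in the domain of $f$ we have $F\subseteq U=U(x\mid y,z)$, and $g_U$ extends $f$.
\end{proof}

\begin{lem}\label{Crel}
For each $x\in M$, the group $G_x$ preserves a proper $C$-relation on $M\setminus\{x\}$.
\end{lem}

\begin{proof}
Let $C(w;u,v)$ hold if $u=v\ne w$, or $S(x,w;u,v)$, or $u,v,w$ are distinct and $w$ is an apex over $\{x,u,v\}$. This relation is $G_x$-invariant, and the conditions for it to be proper hold because apexes and twins exist. For (C1)--(C4), it suffices to show that whenever $x\in A\in\K$ and $|A|\geq2$, the relation so defined on $A\setminus\{x\}$ comes from a rooted tree. We use induction on the number of levels, the case $|A|=2$ being trivial.

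Present $A$ at level $\lambda(A)$ and root the tree $T$ at $x$. The children of a node $r$ correspond to the branches at $r$ which omit $x$. If the branch containing $x$ is special, leave $r$ unchanged. Otherwise, replace the star joining $r$ to its children by the following rooted tree. Start with the tree given by induction for $A_r$ and the branch containing $x$. If $r$ has a special branch, add a new root whose children are the old root and the special branch.

Let $u,v,w\in A\setminus\{x\}$ be distinct, with last common ancestor $r$ in $T$. If two of them, say $u$ and $v$, share a branch at $r$, then $S(x,w;u,v)$ holds and the new tree gives $C(w;u,v)$. Otherwise $x,u,v,w$ lie in distinct branches at $r$. If one of these is special, then the point in it is the unique one of the four which is an apex over the others, and the new tree gives the correct relation by construction. If none is special, it does so by induction.
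\end{proof}

\begin{lem}\label{none}
The group $G$ preserves no structure of types (i)--(iii) of Theorem~\ref{class}.
\end{lem}

\begin{proof}
\emph{Steiner systems.} A Steiner $n$-system has two blocks which meet in exactly $n-1$ points. Let $v$ be one of these points. Choose a finite set $F$ which omits $v$, and contains the other $n-2$ common points and at least $n$ points of each block. If the system is invariant, then $G_{(F)}$ stabilises both blocks, and so fixes $v$. This contradicts Lemma~\ref{aut}(iii).

\emph{Type (ii) and semilinear orders.} On five points, the automorphism group of a relation of type (ii) lies in a dihedral group of order $10$, which contains no transposition. So Lemma~\ref{aut}(iv) excludes type (ii). Semilinear orders are excluded by $2$-transitivity.

\emph{Betweenness relations and $C$-relations.} By Lemma~\ref{aut}(i), $G$ has three orbits on triples of distinct points, given by the position of the distinguished entry of $L$. So by (B1), (B2) or (C1), (C2), an invariant relation of either kind agrees with $L$ on such triples. Consider a tree with two nodes, one adjacent to $a,b$ and the other to $c,d$, with $\{a\}$ special at the first node. If $\{a,b\}$ is special at the second, then $L(b;c,d)$ holds, while $L(b;c,a)$ and $L(b;a,d)$ fail. This violates (B3). If instead $\{c\}$ is special there, then
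\begin{equation}\label{bad}
L(a;b,c),\qquad\neg L(a;d,c),\qquad\neg L(d;b,c),
\end{equation}
which violates (C3). Both configurations occur in $M$.

\emph{$D$-relations.} Suppose that an invariant $D$-relation $D$ holds of four distinct points, and let $w$ be an apex over them. By (D3), $D$ holds in some order on $w$ and three of these points, say $x,y,z$, where $L(x;y,z)$. By Lemma~\ref{aut}(ii), $G$ induces the transposition $(y\,z)$ on $\{w,x,y,z\}$, so (D1) and (D2) force $D(x,w;y,z)$. By Lemma~\ref{aut}(ii) again, whenever $w$ is an apex over a $3$-set $\{x,y,z\}$ we have
\[D(x,w;y,z)\iff L(x;y,z).\]
Now let $w$ be an apex over four points as in (\ref{bad}). Then $D(a,w;c,b)$ holds, while $D(d,w;c,b)$ and $D(a,w;c,d)$ fail. This violates (D3).
\end{proof}

\subsection{The limit of $D$-relations}

No point of $U(x\mid y,z)$ is an apex over $\{x,y,z\}$. So Lemma~\ref{collapse}(iii) gives
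\begin{equation}\label{inside}
U(x\mid y,z)\subseteq Y_q\quad\text{whenever $\{x,y,z\}$ is $q$-independent.}
\end{equation}

\begin{lem}\label{Hq}
For each $q\in J$, conditions (i) and (ii) of Definition~\ref{limit} hold for $Y_q$, $H_q$ and $\sigma_q$.
\end{lem}

\begin{proof}
By Lemma~\ref{Dset}, $H_q$ preserves $\sigma_q$ and $D_q$. There are at least three classes, and $\sigma_q$ is not equality, since a twin over $\Delta$ of level below $q$ is equivalent to a point of $\Delta$.

Let $u,v,y\in Y_q$ be pairwise inequivalent. As $D_q$ is proper, there is $z$ in a fourth class with $S_q(u,v;y,z)$. The set $U=U(u\mid y,z)$ contains $u,v$ and omits $y$. By (\ref{inside}) and Proposition~\ref{jordan}(i), $\Gamma_{(M\setminus U)}$ is a subgroup of $H_q$ which is transitive on $U$. So some element of $H_q$ fixes $y$ and takes $u$ to $v$. Passing through a third class when necessary, we deduce that
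\[\text{for each $y\in Y_q$, the stabiliser $(H_q)_y$ is transitive on $Y_q\setminus[y]$.}\]
Hence $H_q$ is transitive on $Y_q$ and $2$-transitive on $Y_q/\sigma_q$. Moreover, if a congruence relates $\sigma_q$-inequivalent points $u,v$, then their common class contains $Y_q\setminus[u]$ and $Y_q\setminus[v]$, so the congruence is universal. Thus $\sigma_q$ is the unique maximal congruence.

By Lemma~\ref{collapse}(i), $L$ induces an $H_q$-invariant relation on triples of distinct classes, so $H_q$ is not $3$-transitive on $Y_q/\sigma_q$. Finally, with $U$ as above, let $Z$ be the set of classes which meet $U$. The group $\Gamma_{(M\setminus U)}$ is transitive on $Z$ and fixes every other class. The set $Z$ contains $[u]$ and $[v]$. It omits $[y]$, since any $y'\in[y]\setminus\{y\}$ satisfies $S(y,y';u,z)$ by Lemma~\ref{collapse}(ii), and likewise it omits $[z]$. So $Z$ is a proper Jordan set.
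\end{proof}

\begin{lem}\label{H}
Both $H=\bigcup_{q\in J}H_q$ and $G$ are $2$-primitive Jordan groups on $M$ which are not $3$-transitive.
\end{lem}

\begin{proof}
As $H\le G$ and $G$ is not $3$-transitive, it suffices to treat $H$. By Corollary~\ref{indep}(i) and (\ref{inside}), each set $U=U(x\mid y,z)$ lies in $Y_q$ for $q=\lambda(\Delta\cup\{x,y,z\})$. So $H$ contains all the groups $\Gamma_{(M\setminus U)}$. By Proposition~\ref{jordan}(ii), every isomorphism between finite substructures of $M^*$ extends to an element of $H$. In particular, $H$ is $2$-transitive. Each $U$ contains a twin of $x$ and omits $y,z$, so is a proper Jordan set by Proposition~\ref{jordan}(i).

Let $x\in M$, and let $\rho$ be an $H_x$-congruence on $M\setminus\{x\}$ which relates distinct points $u,v$. Take any $w\notin\{x,v\}$. Choose a twin $v'$ of $v$ over $\{x,u,v\}$, of sufficiently low level, such that $(x,v,v')\mapsto(x,v,w)$ is an isomorphism. The map $(x,u,v)\mapsto(x,u,v')$ is also an isomorphism, and both maps extend to elements of $H_x$. The second gives $u\,\rho\,v'$, whence $v\,\rho\,v'$. The first then gives $v\,\rho\,w$. So $\rho$ is universal.
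\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Lemmas~\ref{olig}, \ref{aut}, \ref{none} and \ref{H}, it remains to verify Definition~\ref{limit} for the sets $Y_q$ $(q\in J)$. If $p<q$, then $Y_q\subseteq Y_p$ and $x_p\in Y_p\setminus Y_q$. As $H_p$ is transitive on $Y_p$ while $H_q$ fixes $x_p$, we also have $H_q<H_p$.

Conditions (i) and (ii) are Lemma~\ref{Hq}, condition (iv) is Lemma~\ref{H}, and condition (viii) is Lemma~\ref{Crel}. Condition (v) is immediate from the definition of $\sigma_q$. For (iii) and (vi), given distinct $u,v\in M$, put $q=\lambda(\Delta\cup\{u,v\})$. By Corollary~\ref{indep}(i), $u$ and $v$ lie in $Y_q$ and are $\sigma_q$-inequivalent.

For (vii), note that by Corollary~\ref{indep}, if $F\supseteq\Delta$ is finite then $M\setminus Y_{\lambda(F)}$ is the set of apexes over $F$. Let $g\in G$, put $A=\Delta\cup\Delta^{g^{-1}}$, and let $q<\lambda(A)$. Let $F$ consist of $A$ and an apex over $A$ of level $q$, so that $\lambda(F)=q$. Both $F$ and $F^g$ contain $\Delta$, and $g$ maps the apexes over $F$ onto those over $F^g$. Hence, with $q'=\lambda(F^g)\in J$, we have $Y_q^g=Y_{q'}$ and $g^{-1}H_qg=H_{q'}$.
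\end{proof}

\section{Further questions}

The proof uses no comparison between $M$ and the structure built in \cite{AM}. We expect the two to agree, but have not proved this.

\begin{problem}
Show that $M$ is isomorphic to the $(L,S)$-reduct of the structure of \cite{AM}.
\end{problem}

Lemma~\ref{olig} uses little beyond the invariance of $\K$ under $\Aut(\Q,<)$, which suggests trying the same method on the other cases of Theorem~\ref{class}(iv).

\begin{problem}
Can the $\omega$-categorical limit of betweenness relations of \cite{BM} be treated in this way? Is there a class of finite structures with rational levels which yields an $\omega$-categorical limit of Steiner systems?
\end{problem}

\end{document}
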